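\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\dmn}{\mathfrak{d}_{m|n}}
\newcommand{\Pd}{\mathscr{P}(\mathfrak{d})_{m|n}}
\newcommand{\Oq}{\mathcal{O}^{int}_q(m|n)}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tE}{\mathcal{E}}
\newcommand{\tF}{\mathcal{F}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tR}{\mathtt{R}}
\newcommand{\rr}{\mathfrak{r}}
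\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}

\begin{document}
\title[Crystal bases in ortho-symplectic type $D$]
{Crystal bases for quantum ortho-symplectic superalgebras of type $D$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon classified the irreducible modules in the category $\Oq$ over the quantum ortho-symplectic superalgebra of type $D$, and proved that each has a unique crystal base, whose crystal is a set of ortho-symplectic tableaux. We give a short proof of this theorem. We write the admissibility condition on tableaux as one inequality between counting functions, which is unchanged by the symmetry of the Dynkin diagram. A dimension count then shows that every connected component of a tensor power of the Fock crystal is the crystal of an irreducible summand.
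\end{abstract}

\maketitle

\section{Introduction}

In \cite{K15}, Kwon introduced a semisimple tensor category $\Oq$ of modules over a quantum ortho-symplectic superalgebra. Under super duality \cite{CLW} it corresponds to the integrable highest weight modules over a classical Lie algebra. He constructed crystal bases for it in types $B$ and $C$, and settled type $D$ in the sequel \cite[Theorem 5.7]{K16}: the module $L_q(\lambda,\ell)$ belongs to $\Oq$ and has a unique crystal base, whose crystal is the set $\T(\lambda,\ell)$ of ortho-symplectic tableaux. These tableaux, also called the spinor model, were later applied to branching rules \cite{JK} and to the negative half of the quantum superalgebra \cite{JKU}. Both papers quote the results of \cite{K16}, and we know of no other proof.

In this paper, we give a short proof of that theorem (Theorem \ref{thm:main}). We replace the two long parts of the original argument.

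The first is the invariance of $\T(\lambda,\ell)$ under the Kashiwara operators $\te_0,\tf_0$ of the simple root outside $\mathfrak{gl}_{m|n}$. In \cite[Section 6]{K16} this is checked case by case, according to the column that loses a domino and the residues before and after. We never remove a domino. Instead we use $\te_0=\kappa\te_1\kappa$, where $\kappa$ toggles the smallest letter in every column. If the entries are read from largest to smallest, admissibility becomes a single inequality, required after each step of the reading. The inequality after the last step follows from the one before it by parity, and $\kappa$ does not affect the earlier ones.

The second is the passage from tableaux to modules. In \cite{K16} this goes through a character formula for $\T(\lambda,\ell)$, which needs a separate treatment of the classical crystals, and through explicit highest weight vectors in the tensor square of the Fock space. We need neither. We count highest weight vectors in a whole tensor power of the Fock space and find just enough to lift every highest weight element of its crystal. Nakayama's lemma then splits the crystal base.

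Only definitions are taken from \cite{K16}. The results we quote are earlier ones on which \cite{K16} also rests: Kashiwara's theory \cite{Kas}, the type $A$ theory \cite{BKK,BR,K07}, the semisimplicity of $\Oq$ and the crystal base of the Fock space \cite{K15}, and super duality for characters \cite{CLW}.

Several ingredients have appeared elsewhere. Our degree of a pair of columns is, up to conventions, the degree in Watanabe's $AI$-crystals \cite{W}, and $\kappa$ is a matrix form of the column complementation used there. The invariance of the degree under complementation is known; see \cite{W} and \cite[Lemma 5.1]{L}. Writing $\te_0$ as a conjugate of $\te_1$ is standard for Kirillov--Reshetikhin crystals, as in \cite{SS}. The tableaux in our count are Proctor's \cite{P}, and highest weight elements in tensor powers of the classical spin crystal are also studied in \cite{S}. Proposition \ref{prop:source} streamlines the connectedness argument of \cite{K16}, and the uniqueness argument is that of \cite[Lemma 2.7]{BKK}. The main new steps are Lemma \ref{lem:key} and Proposition \ref{prop:split}.

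Section 2 collects the results on modules that we quote, and Section 3 recalls the tableaux. Section 4 shows that $\T(\lambda,\ell)$ is a connected component of a tensor power of the Fock crystal, assuming its invariance (Theorem \ref{thm:inv}). Section 5 proves the main theorem, and Section 6 proves Theorem \ref{thm:inv}.

\section{Quantum superalgebra $U_q(\dmn)$ and its Fock space}

\subsection{Notations}
Fix $m\geq 2$ and $n\in\Z_{>0}\cup\{\infty\}$. We use the following.
\begin{itemize}
\item[$\cdot$] $\J=\{1<2<\cdots\}$ is an alphabet of $m+n$ letters. The letters $1,\ldots,m$ are called \emph{even} and all the others \emph{odd}.
\item[$\cdot$] The weight lattice has basis $\Lambda_0$, $\delta_x$ ($x\in\J$). The simple roots are $\beta_0=-\delta_1-\delta_2$ and $\beta_i=\delta_i-\delta_{i+1}$ ($1\leq i<m+n$). We write $\gamma>\gamma'$ if $\gamma-\gamma'$ is a non-empty sum of simple roots.
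\item[$\cdot$] $U=U_q(\dmn)$ is the associated quantum superalgebra over $\mathbb{Q}(q)$, with the generators $e_i,f_i,q^h$ and the comultiplication of \cite[Section 2.2]{K16}.
\end{itemize}
Our letters $1,2$ are $\ov m,\ov{m-1}$ in \cite{K16}, and our indices $0,1,m$ are $\ov m,\ov{m-1},0$.

A tableau over $\J$ is \emph{semistandard} if its rows and columns weakly increase, no even letter is repeated in a column, and no odd letter is repeated in a row. Its weight is the sum of $\delta_x$ over its entries $x$. The set $SST_\J(\mu)$ of such tableaux of shape $\mu$ is non-empty exactly when $\mu$ is a \emph{hook partition}, that is, $\mu_{m+1}\leq n$. Its weight generating function is the hook Schur function $s_\mu(x_\J)$. The non-zero hook Schur functions are linearly independent, and $s_\mu\mapsto s_\mu(x_\J)$ is a ring homomorphism on symmetric functions \cite{BR}.

For a hook partition $\mu$, let $H_\mu\in SST_\J(\mu)$ have row $i$ filled with $i$ for $i\leq m$, and column $j$ filled with $m+j$ below row $m$. It is entrywise the smallest element of $SST_\J(\mu)$, so
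\begin{equation}\label{eq:H}
\wt H_\mu>\wt P\qquad\text{for all } P\in SST_\J(\mu)\setminus\{H_\mu\}.
\end{equation}
Let $\Pd$ be the set of pairs $(\mu,\ell)$ of a hook partition and a positive integer with $\mu_1+\mu_2\leq\ell$. Put $\Lambda(\mu,\ell)=\ell\Lambda_0+\wt H_\mu$. Let $L_q(\mu,\ell)$ and $L(\mu,\ell)$ be the irreducible modules with this highest weight over $U$ and over the Lie superalgebra $\dmn$, respectively.

\subsection{The category $\Oq$}
A weight $U$-module belongs to $\Oq$ if its weight spaces are finite-dimensional, its weights lie in finitely many sets $\ell\Lambda_0+\sum_x\Z_{\geq0}\delta_x$ with $\ell\in\Z_{\geq 0}$, and $f_0$ is locally nilpotent on it.

\begin{thm}[{\cite[Section 4]{K15}}]\label{thm:ss}
The category $\Oq$ is semisimple and closed under tensor products. Each non-trivial irreducible module in it is isomorphic to some $L_q(\mu,\ell)$ with $(\mu,\ell)\in\Pd$, and has the same character as its classical limit $L(\mu,\ell)$.
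\end{thm}

This does not assert that every $L_q(\mu,\ell)$ lies in $\Oq$.

Replacing $\J$ by $\Z_{>0}$, with all letters even, gives the Lie algebra of type $D_\infty$. For any partition $\mu$ with $\mu_1+\mu_2\leq\ell$, its irreducible module of highest weight $\ell\Lambda_0+\sum_x\mu_x\delta_x$ is integrable. The character of this module is $z^\ell X_{\mu,\ell}$, where $z=e^{\Lambda_0}$ and $X_{\mu,\ell}$ is a symmetric series in the $e^{\delta_x}$, equal to $s_\mu$ plus terms of higher degree. Super duality and truncation give the following.

\begin{thm}[{\cite{CLW}; see also \cite[Section 3]{K15}}]\label{thm:sd}
The series $z^\ell X_{\mu,\ell}(x_\J)$ equals $\ch L(\mu,\ell)$ if $\mu$ is a hook partition, and vanishes otherwise.
\end{thm}

\subsection{Crystal base}
Let $\te_i,\tf_i$ be the Kashiwara operators on modules in $\Oq$, normalized as in \cite[Section 2.4]{K16}. They are linear, have weights $\pm\beta_i$, and commute with homomorphisms. In particular, they preserve submodules. A \emph{monomial} will mean any product of them.

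Let $\mathbb{A}\subset\mathbb{Q}(q)$ be the local ring at $q=0$. A \emph{crystal base} \cite{BKK} consists of a weight-graded $\mathbb{A}$-lattice $L$, stable under all $\te_i,\tf_i$, and a set $B=B^\bullet\cup(-B^\bullet)$, where $B^\bullet$ is a basis of $L/qL$ made of weight vectors. The operators must preserve $B\cup\{0\}$, with $\tf_ib=b'$ equivalent to $\te_ib'=b$ for $b,b'\in B$. The \emph{crystal} is the colored graph $B/\{\pm1\}$, which we identify with $B^\bullet$. A monomial $X$ is injective on the crystal elements that it does not kill. Hence
\begin{equation}\label{eq:inj}
\text{if $b$ occurs in $u\in L/qL$ and $Xb\neq0$, then $Xu\neq0$.}
\end{equation}

A tensor product of crystal bases is a crystal base \cite[Proposition 2.8]{BKK}. For $0\leq i<m$ the rule is
\begin{equation}\label{eq:tensor}
\te_i(b_1\otimes b_2)=
\begin{cases}
b_1\otimes\te_ib_2,&\text{if }\varphi_i(b_2)\geq\varepsilon_i(b_1),\\
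\te_ib_1\otimes b_2,&\text{otherwise},
\end{cases}
\end{equation}
where $\varepsilon_i$ and $\varphi_i$ count how many times $\te_i$ and $\tf_i$ can be applied. The rules for $i\geq m$ enter only through Theorem \ref{thm:rsk}.

\subsection{Fock space}
Let $\T^{\rm sp}$ be the set of \emph{columns}, that is, semistandard tableaux with at most one column. The Fock space $\mathscr{V}_q$ is a module in $\Oq$ whose weights are $\Lambda_0+\wt C$ for $C\in\T^{\rm sp}$, each of multiplicity one, and it has a crystal base \cite[Proposition 5.3, Theorem 5.6]{K15}. Its crystal is therefore $\T^{\rm sp}$. As is forced by the weights and the rank one theory, $\tf_iC$ is the column of weight $\wt C-\beta_i$ if there is one, and is $0$ otherwise. Thus $\tf_0$ adds the letters $1$ and $2$, and $\tf_1$ changes $1$ into $2$.

Fix $\ell\geq1$. The module $V=\mathscr{V}_q^{\otimes\ell}$ has a crystal base with lattice $\sL$ and crystal $\B=(\T^{\rm sp})^{\otimes\ell}$. We write its elements as
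\[
b=(C_\ell,\ldots,C_1)=C_\ell\otimes\cdots\otimes C_1 .
\]
By \eqref{eq:tensor}, $\te_0b=0$ exactly when, for each $k$, no more of $C_1,\ldots,C_k$ contain both $1$ and $2$ than contain neither. Equivalently,
\begin{equation}\label{eq:e0}
\te_0b=0\iff\text{for each $k$, at most $k$ entries of $C_1,\ldots,C_k$ are $1$ or $2$.}
\end{equation}

Let $\kappa$ be the involution of $\B$ that deletes the letter $1$ from the columns containing it and adds it to all the others, and put $\kappa(0)=0$. Then
\begin{equation}\label{eq:kappa}
\te_0=\kappa\te_1\kappa,\qquad\tf_0=\kappa\tf_1\kappa .
\end{equation}
Indeed, this is clear for one column, and \eqref{eq:tensor} is the same rule for $i=0$ and $i=1$.

\section{Ortho-symplectic tableaux of type $D$}

\subsection{Signatures}
For a column $C$, let $|C|$ be its height and $C(i)$ its $i$th entry from the bottom. For letters $x,y$, write $x\tle y$ if $x<y$, or if $x=y$ is an even letter.

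Read the entries of $b\in\B$ from largest to smallest. Equal even letters are read from right to left. Equal odd letters are read from left to right, going upwards within a column. Divide the reading into \emph{steps} $1,\ldots,N$. Each copy of an odd letter is a step, and all copies of an even letter together form one step, possibly empty. So a step reads at most one entry of each column, and step $N$ reads the letter $1$. For $0\leq t\leq N$, let $|C|_t$ be the number of entries of $C$ read in the first $t$ steps.

A \emph{pair} is a couple $(C,D)$ of adjacent columns, with $C$ on the left. In reading order, write $-$ for each entry of $C$ and $+$ for each entry of $D$, and cancel consecutive signs $+-$ as long as possible. What remains is $\sigma^-$ signs $-$ followed by $\sigma^+$ signs $+$. We call $(\sigma^-,\sigma^+)$ the \emph{signature} of the pair. Note that $\sigma^--\sigma^+=|C|-|D|$.

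\begin{lem}\label{lem:count}
For a pair $(C,D)$ and $k\geq0$, the following are equivalent:
\begin{itemize}
\item[(a)] $\sigma^-(C,D)\leq k$,
\item[(b)] $|C|_t\leq|D|_t+k$ for $0\leq t\leq N$,
\item[(c)] $|C|\leq|D|+k$, and $C(i+k)\tle D(i)$ whenever both sides are defined.
\end{itemize}
\end{lem}
\pf The number $\sigma^-$ is the largest excess of $-$ over $+$ in an initial segment of the signs. A step with two signs reads $+-$, so $\sigma^-=\max_t(|C|_t-|D|_t)$. Hence (a) and (b) are equivalent. Condition (b) says that whenever $C(i+k)$ has been read, so has $D(i)$. This is (c), because entries $x$ of $C$ and $y$ of $D$ satisfy $x\tle y$ exactly when the step of $y$ is not later than that of $x$.
\qed

\subsection{RSK and signatures}
The operator $\tE$ moves the entry of the last uncancelled $-$ from $C$ to $D$. The operator $\tF$ moves the entry of the first uncancelled $+$ from $D$ to $C$. They can be applied exactly $\sigma^-$ and $\sigma^+$ times, respectively. Let $\tE_j,\tF_j$ denote their action on the pair $(C_{j+1},C_j)$ of $b$.

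Column-insert $C_1,\ldots,C_k$ in turn into the empty tableau, each from top to bottom, and call the result $P_k$. In column insertion, no entry ever moves to a lower row. Put $P(b)=P_\ell$. Let $Q(b)$ be the tableau that has $k$ in column $i$ when row $i$ of $P_k$ is longer than row $i$ of $P_{k-1}$. If the non-empty columns of $b$, aligned at the top, form a semistandard tableau, then that tableau is $P(b)$.

\begin{thm}[{\cite[Theorems 3.11 and 4.5]{K07}, \cite[Theorem 4.8]{BKK}}]\label{thm:rsk}
The map $b\mapsto(P(b),Q(b))$ is a bijection
\[
\B\longrightarrow\bigsqcup_\mu SST_\J(\mu)\times SST_\ell(\mu'),
\]
where $SST_\ell(\mu')$ is the set of ordinary semistandard tableaux of the conjugate shape with entries $1,\ldots,\ell$. The operators $\te_i,\tf_i$ with $i\neq0$ act on the first factor alone, and each $SST_\J(\mu)$ is connected under them. The operators $\tE_j,\tF_j$ act on the second factor alone.
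\end{thm}

\subsection{Ortho-symplectic tableaux}
For a pair $T=(T^\tL,T^\tR)$ of signature $(\sigma^-,\sigma^+)$, let $\rr_T\in\{0,1\}$ be the residue of $\sigma^+$ modulo $2$, and put
\[
\deg T=\sigma^-+\rr_T,\qquad({}^\tL T,{}^\tR T)=\tE^{\sigma^-}T .
\]
When $\rr_T=1$, put also $(T^{\tL*},T^{\tR*})=\tF T$. Let
\begin{align*}
\T(a)&=\{\,T\mid\deg T=a,\ |T^\tR|\text{ is even}\,\},\\
\ov\T(0)&=\{\,T\mid\deg T=0,\ |T^\tR|\text{ is odd}\,\}.
\end{align*}
Let $\T^{\rm sp+}$ and $\T^{\rm sp-}$ be the sets of columns of even and odd height, respectively.

\begin{rem}
These are the sets of \cite[Definition 3.1]{K16}. There, $\T(a)$ consists of the semistandard tableaux of shape $(2^{k+l},1^a)/(1^k)$, with $k,l$ even, whose signature is $(a-r,k-r)$ for some $r\in\{0,1\}$. Such a tableau lies in our $\T(a)$. Conversely, take $r=\rr_T$, $k=\sigma^++r$ and $l=|T^\tR|-k\geq0$. Semistandardness then follows from $\sigma^-\leq a$ by Lemma \ref{lem:count}. By the same lemma, $\ov\T(0)$ consists of the pairs of columns of odd heights that are semistandard when aligned at the bottom.
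\end{rem}

\begin{ex}
Let $m=2$, $T^\tL=(2,3,3)$ and $T^\tR=(1,3)$. The signs are ${-}{-}{+}{-}{+}$, so the signature is $(2,1)$ and $T\in\T(3)$. We have $({}^\tL T,{}^\tR T)=((2),(1,3,3,3))$ and $(T^{\tL*},T^{\tR*})=((1,2,3,3),(3))$.
\end{ex}

Let $a\geq a'$, and let $T$ be a pair of degree $a$. Suppose that $T$ is followed on its right by $S$, which is either a pair of degree $a'$ or a single column. For a single column we require $a'\in\{0,1\}$ and put $\rr_S=a'$, $S^\tL={}^\tL S=S^{\tL*}=S$ and $\epsilon=1$. For a pair we put $\epsilon=0$. With $\rho=\rr_T\rr_S$, consider the conditions
\begin{itemize}
\item[(i)] $|T^\tR|\leq|S^\tL|-a'+2\rho$,
\item[(ii)] $T^\tR(i)\tle{}^\tL S(i)$ if $\rho=0$, and $T^{\tR*}(i)\tle{}^\tL S(i)$ if $\rho=1$,
\item[(iii)] ${}^\tR T(i+a-a')\tle S^\tL(i)$ if $\rho=0$, and ${}^\tR T(i+a-a'+\epsilon)\tle S^{\tL*}(i)$ if $\rho=1$.
\end{itemize}
Here $i$ runs over the values for which both sides are defined.

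\begin{df}[{\cite[Definition 3.4]{K16}}]\label{df:adm}
We call $(T,S)$ \emph{admissible}, and write $T\prec S$, in the following cases.
\begin{itemize}
\item[(1)] $T\in\T(a)$, either $S\in\T(a')$ or $S$ is a column with $|S|\equiv a'\pmod 2$, and (i)--(iii) hold.
\item[(2)] $T\in\T(a)$, $S\in\ov\T(0)$, and $T\prec S^\tL$ as in (1).
\item[(3)] $T\in\ov\T(0)$, $S\in\ov\T(0)\cup\T^{\rm sp-}$, and $(T^\tR,S^\tL)\in\ov\T(0)$.
\end{itemize}
\end{df}

\begin{df}[{\cite[Definition 3.7]{K16}}]
For $(\lambda,\ell)\in\Pd$, put $d=\min\{\lambda_1,\ell-\lambda_1\}$, and write $\ell-2d=2p+r$ with $r\in\{0,1\}$. The set $\T(\lambda,\ell)$ of \emph{ortho-symplectic tableaux} consists of the elements of
\begin{equation}\label{eq:product}
\T(\lambda'_1)\times\cdots\times\T(\lambda'_d)\times
\begin{cases}
\T(0)^p\times(\T^{\rm sp+})^r,&\text{if }2\lambda_1\leq\ell,\\
\ov\T(0)^p\times(\T^{\rm sp-})^r,&\text{if }2\lambda_1>\ell,
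\end{cases}
\end{equation}
in which any two consecutive factors are admissible. Listing the columns from left to right makes it a subset of $\B$, from which it inherits the Kashiwara operators.
\end{df}

\section{Crystal structure on $\T(\lambda,\ell)$}

\subsection{Sources}
Call $b\in\B$ a \emph{source of shape $\mu$} if $P(b)=H_\mu$ and $\te_0b=0$. Let $\mathbf{O}(\mu,\ell)$ be the set of $Q\in SST_\ell(\mu')$ whose first two columns together have at most $k$ entries $\leq k$, for every $k$. These are the orthogonal tableaux of \cite{P}. The set does not depend on $\J$, and it is empty unless $\mu_1+\mu_2\leq\ell$.

\begin{lem}\label{lem:source}\mbox{}
\begin{itemize}
\item[(1)] Every connected component of $\B$ contains a source.
\item[(2)] For a hook partition $\mu$, the map $b\mapsto Q(b)$ is a bijection from the sources of shape $\mu$ onto $\mathbf{O}(\mu,\ell)$.
\end{itemize}
\end{lem}
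\pf (1) Choose $b$ in the component with as few entries as possible. By Theorem \ref{thm:rsk} we may assume that $P(b)=H_\mu$. Since $\te_0$ removes two entries, $\te_0b=0$.

(2) Suppose that $P(b)=H_\mu$, and let $i\in\{1,2\}$. Entries never move down, so row $i$ of $P_k$ contains no letter greater than $i$. As $1$ and $2$ are even letters, semistandardness shows that this row consists of all the letters $i$ of $P_k$. Therefore
\begin{equation}\label{eq:twocol}
k\text{ lies in column $i$ of }Q(b)\iff i\in C_k\qquad(i=1,2).
\end{equation}
By \eqref{eq:e0}, $\te_0b=0$ is now equivalent to $Q(b)\in\mathbf{O}(\mu,\ell)$. The claim follows from Theorem \ref{thm:rsk}.
\qed

\subsection{Invariance and connectedness}
Let $(\lambda,\ell)\in\Pd$. The next theorem is proved in Section \ref{sec:inv}.

\begin{thm}\label{thm:inv}
All the operators $\te_i,\tf_i$ preserve $\T(\lambda,\ell)\cup\{0\}$.
\end{thm}

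\begin{prop}\label{prop:source}
The set $\T(\lambda,\ell)$ contains exactly one source, and this source has shape $\lambda$. Hence $\T(\lambda,\ell)$ is a connected component of $\B$.
\end{prop}
\pf Call a factor in \eqref{eq:product} \emph{minimal} if it has as few entries as possible. For $T\in\T(a)$ this means $T^\tR=\emptyset$, and then $|T^\tL|=a$, $\rr_T=0$ and ${}^\tR T=T^\tL$. For $\T^{\rm sp+}$ it means that the column is empty. For $\ov\T(0)$ and $\T^{\rm sp-}$ it means that each column is a single box.

If all factors of $b$ are minimal, its non-empty columns have heights $\lambda'_1,\lambda'_2,\ldots$. Conditions (i) and (ii) hold trivially, and the remaining conditions say that these columns, aligned at the top, form a semistandard tableau. Thus $P$ maps such elements of $\T(\lambda,\ell)$ bijectively onto $SST_\J(\lambda)$. The one with $P(b)=H_\lambda$ is a source by \eqref{eq:e0}. It remains to show that all factors of a source $b\in\T(\lambda,\ell)$ are minimal.

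If $T\prec S$ and $S\in\T(a')\cup\T^{\rm sp+}$ is minimal, then (i) forces $T^\tR=\emptyset$. So minimality passes leftwards from any such factor. Moreover $|C_1|\leq1$, since the first row of $Q(b)$ begins with $|C_1|$ ones and $Q(b)$ is orthogonal. If $2\lambda_1\leq\ell$, then $|C_1|$ is even, so $C_1=\emptyset$ and we are done.

Suppose that $j=2\lambda_1-\ell>0$. The columns $C_j,\ldots,C_1$ have odd heights, and consecutive ones have $\sigma^-=0$. By \eqref{eq:twocol}, $C_1$ is the single box $1$, and by Lemma \ref{lem:count} so are $C_2,\ldots,C_j$. If $d=0$ we are done. Otherwise $(C_{j+2},C_{j+1})\prec C_j$. By (i), either $C_{j+1}=\emptyset$, and again we are done, or $|C_{j+1}|=2$ and $\rho=1$. In the latter case (ii) gives $1\in C_{j+1}$, so $P_{j+1}$ has shape $(j+1,1)$. The first two columns of $Q(b)$ then have $j+2$ entries $\leq j+1$, which is impossible.

The last assertion follows from Theorem \ref{thm:inv} and Lemma \ref{lem:source}(1).
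\qed

\section{Crystal base of a highest weight module in $\Oq$}

\subsection{Decomposition of $\mathscr{V}_q^{\otimes\ell}$}

\begin{lem}\label{lem:mult}
For $(\mu,\ell)\in\Pd$, the multiplicity of $L_q(\mu,\ell)$ in $V$ is the number of sources of shape $\mu$.
\end{lem}
\pf First take the alphabet $\Z_{>0}$, with all letters even. Then $\T^{\rm sp}$ is the crystal of the sum of the two spin modules of type $D_\infty$, and the sources are the elements of $\B$ killed by every $\te_i$. By \cite{Kas}, they index the irreducible summands of the $\ell$th tensor power. Lemma \ref{lem:source}(2) holds for this alphabet and every partition $\mu$, with the same proof. Hence
\[
\Big(\sum_{k\geq0}s_{(1^k)}\Big)^\ell=\sum_\mu|\mathbf{O}(\mu,\ell)|\,X_{\mu,\ell}.
\]
Apply $s_\nu\mapsto s_\nu(x_\J)$ in each degree and multiply by $z^\ell$. By Theorem \ref{thm:sd},
\[
\ch V=\sum_{\mu\,:\,(\mu,\ell)\in\Pd}|\mathbf{O}(\mu,\ell)|\,\ch L(\mu,\ell).
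\]
The coefficients of such an expansion are unique, because the lowest terms $z^\ell s_\mu(x_\J)$ are linearly independent. By Theorem \ref{thm:ss}, they are the multiplicities in $V$. Now apply Lemma \ref{lem:source}(2) to $\J$.
\qed

\begin{prop}\label{prop:split}
Let $\bs\in\B$ be a source of shape $\mu$. Then $L_q(\mu,\ell)$ is isomorphic to a direct summand of $V$. It has a crystal base whose crystal is the connected component of $\bs$, and whose lattice is spanned by the monomials applied to a highest weight vector.
\end{prop}
\pf Put $\Lambda=\Lambda(\mu,\ell)$, and let $Z\subset V_\Lambda$ be the space of vectors killed by all $e_i$. Since $V$ is semisimple, Lemma \ref{lem:mult} shows that $\dim Z$ is the number of sources of shape $\mu$. The $\mathbb{A}$-module $Z\cap\sL$ is a direct summand of $\sL_\Lambda$, so its image $\ov Z$ in $\sL/q\sL$ has the same dimension.

Let $v\in Z\cap\sL$, and let $b\in\B$ occur in the image of $v$. Suppose that $b$ is not a source. Then some monomial $X$ takes $b$ to an element of weight $>\Lambda$: either $\te_0b\neq0$, or we use Theorem \ref{thm:rsk} and \eqref{eq:H}. By \eqref{eq:inj}, $Xv\neq0$. But $Xv$ lies in $Uv$, which has no weight $>\Lambda$. So $b$ is a source, and its weight shows that its shape is $\mu$. Comparing dimensions, we see that $\ov Z$ is the span of the sources of shape $\mu$.

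Consequently every source $\bs$, of any shape, lifts to a highest weight vector $v_\bs\in\sL$. The lifts of a given shape form a basis of the corresponding space $Z$. By semisimplicity,
\[
V=\bigoplus_\bs Uv_\bs,\qquad Uv_\bs\cong L_q(\mu,\ell)\ \text{ for $\bs$ of shape $\mu$}.
\]
Let $\sL_\bs\subset\sL\cap Uv_\bs$ be the $\mathbb{A}$-span of the vectors $Xv_\bs$, where $X$ runs over the monomials. Its image in $\sL/q\sL$ is the span of the component of $\bs$. By Lemma \ref{lem:source}(1), these images together span $\sL/q\sL$. Nakayama's lemma, applied in each weight space, gives $\sL=\bigoplus_\bs\sL_\bs$. Hence $\sL_\bs$ is a lattice in $Uv_\bs$, and $\sL_\bs/q\sL_\bs$ embeds in $\sL/q\sL$ with the component of $\bs$ as a basis. The remaining axioms of a crystal base are inherited from $V$.
\qed

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $(\lambda,\ell)\in\Pd$. The irreducible module $L_q(\lambda,\ell)$ is a direct summand of $\mathscr{V}_q^{\otimes\ell}$, and so belongs to $\Oq$. It has a crystal base, unique up to a scalar, and its crystal is isomorphic to $\T(\lambda,\ell)$.
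\end{thm}
\pf By Proposition \ref{prop:source}, $\T(\lambda,\ell)$ is the component of a source $\bs$ of shape $\lambda$. So Proposition \ref{prop:split} gives everything except uniqueness.

Let $(L',B')$ be any crystal base of $Uv_\bs$. The highest weight space is one-dimensional. After rescaling, we may therefore assume that $L'$ meets it in $\mathbb{A}v_\bs$ and that the class of $v_\bs$ lies in $B'$. Then $\sL_\bs\subset L'$, and the induced map $\phi:\sL_\bs/q\sL_\bs\to L'/qL'$ commutes with monomials. By connectedness and \eqref{eq:inj}, each non-zero weight vector of $\sL_\bs/q\sL_\bs$ is sent to a non-zero multiple of $\bs$ by some monomial. Since $\phi(\bs)\neq0$, the map $\phi$ is injective, and hence bijective on each weight space. By Nakayama's lemma, $L'=\sL_\bs$. Finally, $B'$ contains every non-zero $\pm X\bs$, so the two signed bases coincide.
\qed

\section{Proof of Theorem \ref{thm:inv}}\label{sec:inv}

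Let $T$ be a pair of adjacent columns of $b\in\B$. Write $(\sigma^-_t,\sigma^+_t)$ for the signature of the part of $T$ read in the first $t$ steps. A step that reads from both columns, or from neither, leaves it unchanged. Otherwise
\begin{equation}\label{eq:step}
(u,v)\longmapsto
\begin{cases}
(u,v+1),&\text{if the step reads from $T^\tR$},\\
(u,v-1),&\text{if it reads from $T^\tL$ and $v>0$},\\
(u+1,0),&\text{if it reads from $T^\tL$ and $v=0$}.
\end{cases}
\end{equation}
For $0\leq t\leq N$, put
\[
\alpha_T(t)=\deg T-\sigma^-_t,\qquad
\chi_T(t)=
\begin{cases}
1,&\text{if $\rr_T=1$ and $\sigma^+_t,\ldots,\sigma^+_N>0$},\\
0,&\text{otherwise}.
\end{cases}
\]

\begin{lem}\label{lem:pair}\mbox{}
\begin{itemize}
\item[(1)] We have $\chi_T(t)\leq\rr_T\leq\alpha_T(t)$, with equalities at $t=N$. If $\chi_T(t)=1$, then $\alpha_T(t)=1$.
\item[(2)] We have $\alpha_T(N-1)\leq1$. If $1\in T^\tR$ or $1\notin T^\tL$, then $\alpha_T(N-1)=\rr_T$.
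\item[(3)] The involution $\kappa$ preserves $\deg T$, and it preserves $\alpha_T(t)$ and $\chi_T(t)$ for $t<N$.
\end{itemize}
\end{lem}
\pf Parts (1) and (2) hold because $\alpha_T$ changes only in the third case of \eqref{eq:step}, where it drops by one and $\sigma^+$ is zero.

For (3), note that $\kappa$ affects only step $N$. If $1$ lies in both columns or in neither, no signature changes. Otherwise let $(u,v)$ be the signature after step $N-1$. If $v>0$, then $\kappa$ exchanges the final signatures $(u,v+1)$ and $(u,v-1)$. These have the same residue and degree, and residue $1$ forces $\sigma^+_N>0$ for both. If $v=0$, then $\kappa$ exchanges $(u,1)$ and $(u+1,0)$. Both have degree $u+1$, and in both cases $\chi_T(t)=0$ for $t<N$.
\qed\vskip2mm

The uncancelled signs $-$ are read at the steps where $\sigma^-_t$ increases. When $\rr_T=1$, the first uncancelled $+$ is read at the first step with $\chi_T(t)=1$. Moving these entries to the other column does not change the step of any entry. Indeed, among equal odd letters, only the last ones read in $T^\tL$ or the first one read in $T^\tR$ can move. Therefore
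\begin{equation}\label{eq:moved}
\begin{aligned}
|{}^\tL T|_t&=|T^\tL|_t-\sigma^-_t,&\qquad|{}^\tR T|_t&=|T^\tR|_t+\sigma^-_t,\\
|T^{\tL*}|_t&=|T^\tL|_t+\chi_T(t),&|T^{\tR*}|_t&=|T^\tR|_t-\chi_T(t).
\end{aligned}
\end{equation}

Now let $T,S,a,a'$ be as in the paragraph before Definition \ref{df:adm}. If $S$ is a single column, put $\alpha_S(t)=\chi_S(t)=a'$ for all $t$. The assertions of Lemma \ref{lem:pair} about $\alpha_S$ and $\chi_S$ then hold trivially. Put
\[
h(t)=|T^\tR|_t-|S^\tL|_t+a'.
\]

\begin{lem}\label{lem:key}
Whether {\rm(i)--(iii)} hold depends only on $Q(b)$. If $h(N)$ is even, they hold if and only if
\begin{equation}\label{eq:key}
h(t)\leq\min\{\alpha_T(t),\alpha_S(t)\}+\chi_T(t)\chi_S(t)
\end{equation}
for all $t<N$.
\end{lem}
\pf {\em Step 1.} As in \cite[Remark 3.6]{K16}, we first pass to signatures. Consider the conditions
\begin{equation}\label{eq:sig}
\begin{aligned}
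\sigma^-(T^\tR,{}^\tL S)&=0,&\quad\sigma^-({}^\tR T,S^\tL)&\leq a-a'&&\text{if }\rho=0,\\
\sigma^-(T^{\tR*},{}^\tL S)&=0,&\sigma^-({}^\tR T,S^{\tL*})&\leq a-a'+\epsilon&&\text{if }\rho=1.
\end{aligned}
\end{equation}
They are expressed through the operators $\tE_j,\tF_j$ alone, so by Theorem \ref{thm:rsk} they depend only on $Q(b)$. By Lemma \ref{lem:count}(b) and \eqref{eq:moved}, they say that
\begin{equation}\label{eq:two}
h(t)\leq\alpha_S(t)+\rho\chi_T(t),\qquad h(t)\leq\alpha_T(t)+\rho\chi_S(t)
\end{equation}
for $0\leq t\leq N$. At $t=N$ these are the two height conditions of Lemma \ref{lem:count}(c). Together they read $h(N)\leq\min\{\rr_T,\rr_S\}+\rho=2\rho$, which is (i). The entry conditions of Lemma \ref{lem:count}(c) are (ii) and (iii). So (i)--(iii) are equivalent to \eqref{eq:sig}, and also to \eqref{eq:two}.

{\em Step 2.} The smaller of the two bounds in \eqref{eq:two} is the right side of \eqref{eq:key}. This is clear from Lemma \ref{lem:pair}(1) if $\rho=0$ or $\chi_T(t)=\chi_S(t)=0$. Otherwise $\alpha_T(t),\alpha_S(t)\geq1$, and by symmetry we may assume that $\chi_T(t)=\alpha_T(t)=1$. Both expressions then equal $1+\chi_S(t)$. So (i)--(iii) are equivalent to \eqref{eq:key} for all $t\leq N$.

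{\em Step 3.} Let $h(N)$ be even, and suppose that \eqref{eq:key} holds at $N-1$ but fails at $N$. Then $h(N)\geq2\rho+2$, and Lemma \ref{lem:pair} gives
\[
2\rho+1\leq h(N)-1\leq h(N-1)\leq\min\{\alpha_T(N-1),\alpha_S(N-1)\}+\rho\leq1+\rho .
\]
Hence $\rho=0$ and equality holds throughout. The equality $h(N)=h(N-1)+1$ means that $1\in T^\tR$ and $1\notin S^\tL$. By Lemma \ref{lem:pair}(2), $\rr_T=\alpha_T(N-1)=1$ and $\rr_S=\alpha_S(N-1)=1$. This contradicts $\rho=0$.
\qed\vskip2mm

\noindent{\bfseries Proof of Theorem \ref{thm:inv}.}
The subset $\T(\lambda,\ell)$ of $\B$ is defined by the parities of the column heights, which every Kashiwara operator preserves, together with conditions of two kinds on adjacent columns in given positions:
\begin{itemize}
\item[(A)] a pair has a given degree;
\item[(B)] for given $a\geq a'$, we have $\deg T=a$, and $\deg S=a'$ if $S$ is a pair; moreover $h(N)$ is even and (i)--(iii) hold.
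\end{itemize}
Requiring $h(N)$ to be even adds nothing, since in Definition \ref{df:adm}(1) both $|T^\tR|$ and $|S^\tL|-a'$ are even.

Heights and degrees depend only on $Q(b)$. By Lemma \ref{lem:key}, so do (A) and (B), and hence both are preserved by $\te_i,\tf_i$ for $i\neq0$. Both are also preserved by $\kappa$. For (A), this is Lemma \ref{lem:pair}(3). For (B), $\kappa$ changes the parity of every height, so $h(N)$ stays even, and for $t<N$ it changes neither side of \eqref{eq:key}. By \eqref{eq:kappa}, conditions (A) and (B) are preserved by $\te_0$ and $\tf_0$ as well.
\qed

\begin{thebibliography}{99}

\bibitem{BKK} G. Benkart, S.-J. Kang, M. Kashiwara, {\em Crystal bases for the quantum superalgebra $U_q(\mathfrak{gl}(m,n))$}, J. Amer. Math. Soc. {\bf 13} (2000), 295--331.

\bibitem{BR} A. Berele, A. Regev, {\em Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. {\bf 64} (1987), 118--175.

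\bibitem{CLW} S.-J. Cheng, N. Lam, W. Wang, {\em Super duality and irreducible characters of ortho-symplectic Lie superalgebras}, Invent. Math. {\bf 183} (2011), 189--224.

\bibitem{JK} I.-S. Jang, J.-H. Kwon, {\em Flagged Littlewood--Richardson tableaux and branching rule for classical groups}, arXiv:1908.11041.

\bibitem{JKU} I.-S. Jang, J.-H. Kwon, A. Uruno, {\em Crystal base of the negative half of quantum orthosymplectic superalgebra}, arXiv:2510.24451.

\bibitem{Kas} M. Kashiwara, {\em On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. {\bf 63} (1991), 465--516.

\bibitem{K07} J.-H. Kwon, {\em Crystal graphs for Lie superalgebras and Cauchy decomposition}, J. Algebraic Combin. {\bf 25} (2007), 57--100.

\bibitem{K15} J.-H. Kwon, {\em Super duality and crystal bases for quantum ortho-symplectic superalgebras}, Int. Math. Res. Not. (2015), 12620--12677; arXiv:1301.1756.

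\bibitem{K16} J.-H. Kwon, {\em Super duality and crystal bases for quantum ortho-symplectic superalgebras II}, J. Algebraic Combin. {\bf 43} (2016), 553--588; arXiv:1402.0152.

\bibitem{L} G. Lecomte, {\em Vacillating tableaux, evacuation and reversal: a proof of Rubey's conjecture}, arXiv:2612.17598.

\bibitem{P} R. A. Proctor, {\em A Schensted algorithm which models tensor representations of the orthogonal group}, Canad. J. Math. {\bf 42} (1990), 28--49.

\bibitem{SS} A. Schilling, P. Sternberg, {\em Finite-dimensional crystals $B^{2,s}$ for quantum affine algebras of type $D_n^{(1)}$}, J. Algebraic Combin. {\bf 23} (2006), 317--354.

\bibitem{S} I. Svyatnyy, {\em On the action of the cactus group on the set of Gelfand--Tsetlin patterns for orthogonal Lie algebras}, arXiv:2504.14344.

\bibitem{W} H. Watanabe, {\em A new tableau model for representations of the special orthogonal group}, arXiv:2107.00170.

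\end{thebibliography}

\end{document}
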